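\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Mori dream spaces and moduli of points in flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

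\begin{abstract}
We study the birational geometry of the compactified moduli spaces of $n$ weighted points in a flag of affine spaces, constructed by Gallardo, Gonz\'alez Anaya and Gonz\'alez. For $n\leq5$ we prove that they are log Fano, for every flag and all weights. The unweighted space is a Mori dream space only in this range, which answers a question of these authors. For $n\geq7$, the polypermutohedral variety is the only Mori dream space among the weighted compactifications above it. We also settle the intermediate case $n=6$ on the line, and so classify the Mori dream spaces among the genus zero Hassett spaces with two points of weight one.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how far the finiteness properties of polypermutohedral varieties extend to the other compactifications of the same moduli problem. A toric variety is log Fano, and a log Fano variety is a Mori dream space \cite{BCHM}, that is, its Cox ring is finitely generated \cite{HK}. We ask which compactifications retain these two weaker properties.

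Let us first recall the spaces. Fix positive integers $\ba=(a_1\geq\cdots\geq a_n)$ and rational weights $\bw=(w_1,\dots,w_n)$ with $0<w_i\leq1$ and $\sum w_i>1$. Gallardo, Gonz\'alez Anaya and Gonz\'alez \cite[Theorem~1.1]{GGG} construct a smooth compactification $T^\ba_\bw$ of the moduli space of $n$ distinct points $p_i\in\CC^{a_i}$ in a flag $\CC^{a_n}\subseteq\cdots\subseteq\CC^{a_1}$, modulo translation and scaling. If $w_n=1$ and $w_1+\cdots+w_{n-1}\leq1$, it is a polypermutohedral toric variety $T^\ba_{LM}$. Writing $T^\ba$ for the space with all weights one, they obtain blow-ups
\[
T^\ba\longrightarrow T^\ba_{LM}\longrightarrow\PP^{a_1+\cdots+a_{n-1}-1},
\]
and they ask for which $\ba$ the variety $T^\ba$ is a Mori dream space. The weighted spaces between $T^\ba$ and $T^\ba_{LM}$ are those with $w_n=1$.

Earlier results concern constant flags. For $\ba=\one=(1,\dots,1)$, the variety $T^\one_\bw$ is the Hassett space $\overline M_{0,(\bw,1)}$ of \cite{Has}, and $T^\one=\overline M_{0,n+1}$. The latter is log Fano for $n\leq5$; see \cite{HK}. After work of Castravet--Tevelev \cite{CT}, Mullane \cite{Mul} and others, Braun \cite{Bra} proved that it is not a Mori dream space for $n\geq6$. Log Fano structures on some other Hassett spaces appear in \cite{AM}. For $\ba=(d,\dots,d)$, the variety $T^\ba$ is the space $T_{d,n}$ of \cite{CGK}. By \cite{GGGR} it is a Mori dream space for $n\leq3$, whereas for $n\geq9$ a single blow-up of $T^\ba_{LM}$ already fails to be one.

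Our first result holds for every flag, and its last part answers the question of \cite{GGG}. It is proved in Section~\ref{sec:flag}.

\begin{theorem}\label{thm:main}
Let $\ba=(a_1\geq\cdots\geq a_n)$ and $\bw$ be as above.
\begin{itemize}
\item[(i).] If $n\leq5$, then $T^\ba_\bw$ is log Fano.
\item[(ii).] Suppose that $n\geq7$ and $w_h=1$ for some $h$. Then $T^\ba_\bw$ is a Mori dream space if and only if it is toric, if and only if $\sum_{i\neq h}w_i\leq1$.
\item[(iii).] $T^\ba$ is a Mori dream space if and only if it is log Fano, if and only if $n\leq5$.
\end{itemize}
\end{theorem}

The main work is in part (i). The negative statements follow from \cite{Bra,CT} once the Cox rings of different flags have been compared.

For six points the answer depends on the weights in a finer way. Our second result, proved in Section~\ref{sec:six}, shows that three different behaviors occur.

\begin{theorem}\label{thm:six}
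Suppose that $n=6$ and $w_h=1$ for some $h$. Let $k$ be the number of four-element subsets of $\{1,\dots,6\}\setminus\{h\}$ of total weight at most one.
\begin{itemize}
\item[(i).] If $k=0$, then $T^\ba_\bw$ is not a Mori dream space for any $\ba$.
\item[(ii).] If $k=1$, then $T^\one_\bw$ is a Mori dream space, but $T^\ba_\bw$ is not log Fano for any $\ba$.
\item[(iii).] If $k\geq2$, then $T^\one_\bw$ is log Fano.
\end{itemize}
\end{theorem}

Together, the two theorems decide both properties for every genus zero Hassett space with two points of weight one. For example, the heavy/light space with $N$ points, of which $r\geq3$ are heavy, is a Mori dream space exactly when $N\leq6$ or $(N,r)=(7,3)$. Theorem~\ref{thm:six}(i) strengthens Braun's theorem over $\CC$: finite generation still fails after ten boundary divisors of $\overline M_{0,7}$ are contracted. Its proof relies on his description of a triple cover of $\overline M_{0,7}$.

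We close with what remains open. We do not decide whether $T^\ba_\bw$ is a Mori dream space in the nontoric cases with $n=6$, $k\geq1$ and $\ba\neq\one$. For $n\geq6$ we do not classify the weight vectors with no entry equal to one.

\section{Preliminaries}

We work over $\CC$. A projective variety $X$ is \emph{log Fano} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. Equivalently, one may ask that $-(K_X+\Delta)$ be nef and big, or that $K_X+\Delta\sim_\QQ0$ with $\Delta$ big.

\subsection{Notation}
Put $[n]=\{1,\dots,n\}$ and $\bw_I=\sum_{i\in I}w_i$. We call $I$ \emph{light} if $\bw_I\leq1$, and we abbreviate $\{1,2,4\}$ to $124$. Let $V=\CC^n/\CC(1,\dots,1)$. For $x\in V$ write $x_{ij}=\xi_{ij}(x)=x_i-x_j$, and set
\[
V_j=\{x_{j+1}=\cdots=x_n\},\qquad F_I=\{x_{ij}=0\text{ for all }i,j\in I\}.
\]
Thus $\dim V_j=j$ and $V_{n-1}=V$.

The $c$-th coordinates of the points $p_1,\dots,p_n$ form a vector of $V_{j(c)}$, where $j(c)=|\{i<n: a_i\geq c\}|$. We call this vector a \emph{column}. Configurations modulo translation, and their diagonals, are therefore given by
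\[
W=\bigoplus_{c=1}^{a_1}V_{j(c)},\qquad W_I=\bigoplus_{c=1}^{a_1}(V_{j(c)}\cap F_I).
\]
The first summand of $W$ is always $V$. Let $v_I$ be the order of vanishing along $W_I$. By \cite[Section~3.2]{GGG}, the variety $T^\ba_\bw$ is the iterated blow-up of $\PP(W)$ along the $\PP(W_I)$ with $I\subsetneq[n]$ and $\bw_I>1$, in order of increasing dimension.

\subsection{Rees algebras and Cox rings}
For any direct sum $W$ of copies of the $V_j$, and any family $\cH$ of subsets of $[n]$, define
\[
R(W,\cH)=\bigoplus_{m\in\ZZ^{\cH}}\{f\in\CC[W]: v_I(f)\geq m_I\text{ for all }I\in\cH\}\,t^m .
\]
The blow-up description gives $\Cox(T^\ba_\bw)=R(W,\cH)$, where $\cH$ consists of the $I\subsetneq[n]$ with $\bw_I>1$ and $\codim W_I\geq2$.

A smooth projective rational variety is log Fano if and only if its Cox ring is finitely generated and log terminal \cite{GOSST}. This ring is factorial \cite{EKW}, so it is log terminal if and only if it has rational singularities.

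\begin{lemma}\label{lem:rees}
Let $W'$ be the sum of some of the summands of $W$, and let $\cH'\subseteq\cH$. If $R(W,\cH)$ is finitely generated, or finitely generated with rational singularities, then so is $R(W',\cH')$. In particular, if $T^\ba_\bw$ is a Mori dream space, or log Fano, then so is $T^\one_\bw$.
\end{lemma}

\begin{proof}
The ring $R(W',\cH)$ is the ring of invariants of the group $\mathbb G_m$ that scales the remaining summands. Both properties pass to invariants, the second by \cite{Bout}. Localizing at the element $t_I^{-1}$ gives $R(W',\cH\setminus\{I\})[t_I^{\pm1}]$, so both properties also survive the removal of $I$.
\end{proof}

\subsection{Logarithmic divisors}
We write $[f]$ for the divisor on $W$ of a homogeneous rational function $f$. Let $\Omega_W$ be a constant volume form. Let $D=\frac1r[f]$ be a $\QQ$-divisor of degree $\dim W$, not necessarily effective. For a divisorial valuation $v$ of $\CC(W)$, put
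\[
A_D(v)=1+\tfrac1r\operatorname{ord}_v\big(\Omega_W^{\otimes r}/f\big).
\]
We abbreviate $A_D(I)=A_D(v_I)=\codim W_I-v_I(D)$.

\begin{definition}
The divisor $D$ is \emph{logarithmic} if $A_D(v)\geq0$ for all $v$.
\end{definition}

Convex combinations of logarithmic divisors are logarithmic. If a pluricanonical form $\omega$ on a field $K$ has nonnegative log discrepancies, then so does $\omega\wedge du/u$ on $K(u)$. This is seen on the product of a log resolution with $\PP^1$. In particular, $D$ is logarithmic if and only if the sub-pair $(\PP(W),D)$ is log canonical.

\begin{lemma}\label{lem:column}
Let $D$ be logarithmic on $W$. Let $\ell_1,\dots,\ell_j$ be homogeneous rational functions on $W\oplus V_j$ that are linear in the last column, with determinant $\delta\in\CC(W)^*$. Then $D-[\delta]+\sum[\ell_i]$ is logarithmic on $W\oplus V_j$.
\end{lemma}

\begin{proof}
The $\ell_i$ freely generate $\CC(W\oplus V_j)$ over $\CC(W)$, and
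\[
\frac{\delta\,\Omega_{W\oplus V_j}}{\ell_1\cdots\ell_j}=\Omega_W\wedge\frac{d\ell_1}{\ell_1}\wedge\cdots\wedge\frac{d\ell_j}{\ell_j}.\qedhere
\]
\end{proof}

\section{Moduli of points in a flag and log Fano varieties}\label{sec:flag}

This section proves Theorem~\ref{thm:main}. Until Subsection~\ref{ss:proofmain} we take $n=5$, and $I$ denotes a subset of $[5]$ with $2\leq|I|\leq4$. The goal is an effective logarithmic divisor $D$ with $A_D(I)<1$ for all $I$. In Subsection~\ref{ss:plane} we reach the bound $A_D(I)\leq1$ for points in the plane. We make it strict in Subsection~\ref{ss:perturb}, and add the remaining columns in Subsection~\ref{ss:columns}.

\subsection{Five points in the plane}\label{ss:plane}
For $J=\{j_1<\cdots<j_r\}$ put $\xi_J=\xi_{j_1j_2}\wedge\cdots\wedge\xi_{j_{r-1}j_r}$. On $V^2$, with columns $x$ and $y$, define
\[
f_J=\xi_J(x,y)\quad(|J|=3),\qquad H_K=\det(1,x_i,y_i,x_i^2)_{i\in K}\quad(|K|=4),
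\]
and let $H=H_{1245}$. These are among the alternants studied by Haiman \cite{Hai}. Subtracting rows gives
\begin{equation}\label{eq:orders}
v_I(f_J)=\max(|I\cap J|-1,0),\qquad v_I(H_K)=0,1,2,4\ \text{ for }\ |I\cap K|=1,2,3,4.
\end{equation}

\begin{lemma}\label{lem:PQ}
The following divisors on $V^2$ are logarithmic:
\[
P=[x_{12}f_{123}f_{234}f_{345}\,y_{45}],\qquad
Q=[Hf_{123}f_{345}]+\tfrac1{10}\sum_{i<j}[y_{ij}/x_{ij}].
\]
\end{lemma}

\begin{proof}
The last four factors of $P$ are linear in $y$, and triangular in the coordinates $y_{12},y_{23},y_{34},y_{45}$. Their determinant is $\pm x_{23}x_{34}x_{45}$. Apply Lemma~\ref{lem:column} to the divisor $[x_{12}x_{23}x_{34}x_{45}]$ on $V$.

For $Q$, replace $x_i^2$ by $x_{i4}x_{i5}$ in the determinant $H$ and expand along that column:
\begin{equation}\label{eq:H}
\pm H=x_{14}x_{15}f_{245}-x_{24}x_{25}f_{145}.
\end{equation}
Normalize $x_3=y_3=0$ and use the coordinates indexed by $1,2,4,5$. The four linear forms $y_{ij},H,f_{123},f_{345}$ in $y$ are triangular on the basis
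\[
x,\qquad (x_1,x_2,0,0),\qquad (0,1,0,0),\qquad (0,0,0,1),
\]
whose determinant is $\pm x_1x_4$. Up to sign, the diagonal entries are $x_{ij}$, $G$, $x_1$ and $x_4$, where $G=x_{12}x_{45}(x_1x_2-x_4x_5)$. So the four forms have determinant $\pm x_{ij}G$. The two planes and the quadric making up $[G]$ have simple normal crossings in $\PP^3$, so $[G]$ is logarithmic on $V$. By Lemma~\ref{lem:column}, $[Hf_{123}f_{345}\,y_{ij}/x_{ij}]$ is logarithmic. Now average over $i<j$.
\end{proof}

Let $\overline P$ be the average of $P$ over the symmetric group $S_5$, and let $Q'$ be the image of $Q$ under the transposition $(24)$. From \eqref{eq:orders} we get
\[
A_{\overline P}(I)=\tfrac9{10},\ 1,\ \tfrac35\quad\text{for }|I|=2,3,4.
\]
Likewise $A_Q(I)=0$ for $I=12,45,1245$, and $A_Q(I)=1$ otherwise. Consider the logarithmic divisor $D_0=\frac1{39}(20\overline P+3Q+16Q')$. Explicitly,
\begin{equation}\label{eq:D0}
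39D_0=\tfrac1{10}\sum[x_{ij}]+\tfrac{39}{10}\sum[y_{ij}]+6\sum[f_J]+3[f_{123}f_{345}]+16[f_{134}f_{235}]+19[H].
\end{equation}
It satisfies
\begin{equation}\label{eq:A0}
A_{D_0}(I)=1\text{ if }|I|=3,\qquad A_{D_0}(I)\leq\tfrac{37}{39}\text{ if }|I|\neq3,\qquad A_{D_0}(14)=A_{D_0}(25)=\tfrac{21}{39}.
\end{equation}

\subsection{A perturbation along the triple diagonals}\label{ss:perturb}
Define $\varphi_{123}=\Theta_4+\Theta_5-1$, where
\[
\Theta_4=\frac{H_{1234}^2}{x_{41}x_{42}x_{43}x_{45}\,f_{123}^2},\qquad
\Theta_5=\frac{H_{1235}^2}{x_{51}x_{52}x_{53}x_{54}\,f_{123}^2}.
\]
This function is nonzero, since $\Theta_4$ has a pole along $x_{41}=0$ and $\Theta_5$ does not. Permuting the indices gives a function $\varphi_J$ for every triple $J$. Let $\varphi$ be the product of these ten functions. Its poles lie among the $[x_{ij}]$ and the $[f_J]$.

\begin{lemma}\label{lem:phi}
We have $v_I(\varphi)>0$ for every triple $I$. Moreover, $D_0+\varepsilon[\varphi]$ is logarithmic for all small rational $\varepsilon>0$.
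\end{lemma}

\begin{proof}
By \eqref{eq:orders}, $v_I(\Theta_4)=v_I(\Theta_5)=0$ for every triple $I$. Hence $v_I(\varphi_{123})\geq0$. Normalize $x_1=y_1=0$. Along $W_{123}$ the initial form of $H_{1234}$ is $\pm x_4^2f_{123}$, so the residue of $\Theta_4$ is $x_4/x_{45}$. In the same way the residue of $\Theta_5$ is $x_5/x_{54}$. These add up to $1$, so $v_{123}(\varphi_{123})>0$. The first claim follows by symmetry.

For the second claim, it is enough to show that $A_{D_0}(v)=0$ implies $v(\varphi)=0$. Indeed, being logarithmic can be tested on the finitely many components of one log resolution of $D_0$ and $[\varphi]$.

If $A_{D_0}(v)=0$, then $A_{\sigma P}(v)=0$ for all $\sigma\in S_5$. The divisor $\sigma P$ is preserved by the maximal torus $\mathbb T_\sigma\subset GL(V)$ that is diagonal in the coordinates $\xi_{\sigma(r)\sigma(r+1)}$. On an equivariant log resolution, $v$ is a monomial valuation along a stratum. Since $\mathbb T_\sigma$ is connected, it fixes $v$.

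The Lie algebras of these tori contain the endomorphisms $(\sum_{s\in S}e_s)\otimes\xi_{ij}$ for all $S\subseteq[5]$ with $i\in S$ and $j\notin S$. These span $\mathfrak{gl}(V)$. Now restrict $v$ to the function field of the variety of flags $\langle x\rangle\subset\langle x,y\rangle\subset V$. Its center there is invariant under every $\mathbb T_\sigma$, hence under $GL(V)$. So the center is the whole flag variety, and the restriction is trivial. Finally, $\varphi$ is unchanged by rescaling $x$ or $y$, and by $y\mapsto y+sx$. It is thus a function on the flag variety, and $v(\varphi)=0$.
\end{proof}

\subsection{From the plane to a flag}\label{ss:columns}
Let $W=(V_4\oplus V_3\oplus V_2\oplus V_1)^{\oplus m}$ with $m\geq3$, and let $x,y,z$ be its first three columns in $V_4=V$. We adjoin the columns one at a time, using minors on consecutive columns. For constant flags, this is the pattern of the familiar anticanonical divisor on a space of matrices; see for instance \cite{Knu}.

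The construction depends on three choices:
\begin{itemize}
\item a form $\alpha$ among the ten $\xi_{ij}$;
\item a form $\beta$ among $\xi_{15}$, $\xi_{25}$, $\xi_{35}$ and $x_{14}x_{15}\xi_{25}-x_{24}x_{25}\xi_{15}$;
\item a pair $\{i,l\}$ with $i\in\{1,2\}$ and $l\in\{4,5\}$.
\end{itemize}
Put $b=(\xi_{45}\wedge\beta)(x,y)$. By \eqref{eq:H}, this equals $f_{145}$, $f_{245}$, $f_{345}$ or $H$ up to sign. Complements are taken in $[5]$.

\begin{proposition}\label{prop:extend}
Let $D$ be logarithmic on $V^2$. For each of the choices above, there is an effective divisor $E$ on $W$ such that
\[
D'=D-[\alpha(y)]-[b]-[f_{\{i,l\}^c}]+E
\]
is logarithmic on $W$. Moreover, $A_{D'}(I)\leq A_D(I)$ for $I\neq\{i,l\}$, and $A_{D'}(I)\leq A_D(I)+1$ for $I=\{i,l\}$.
\end{proposition}

\begin{proof}
Let $\gamma=\xi_{i'5}$, where $\{i,i'\}=\{1,2\}$. Then $\xi_{\{i\}^c}=\pm\xi_{45}\wedge\xi_{35}\wedge\gamma$. Equip each $V_j$ with alternating forms $\omega_1,\dots,\omega_j$ of degrees $1,\dots,j$:
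\[
V_4:\ (\alpha,\ \xi_{45}\wedge\beta,\ \xi_{\{i\}^c},\ \det),\qquad
V_3:\ (\beta,\ \xi_{35}\wedge\gamma,\ \det),\qquad
V_2:\ (\gamma,\ \det),\qquad V_1:\ (\det).
\]
For a sequence $u_1,\dots,u_s$ in $V_j$ with $s\geq j-1$, let
\[
\Pi(u_1,\dots,u_s)=\prod_{r=1}^{j-1}\omega_r(u_s,u_{s-1},\dots,u_{s-r+1}).
\]
The $j$ linear forms $u\mapsto\omega_r(u,u_s,\dots,u_{s-r+2})$ are triangular on any basis starting with $u_s,\dots,u_{s-j+2}$. Their determinant is therefore $\pm\Pi(u_1,\dots,u_s)$. By Lemma~\ref{lem:column}, we may adjoin a column $u\in V_j$ to a logarithmic divisor by adding
\begin{equation}\label{eq:step}
[\det(u,u_s,\dots,u_{s-j+2})]+[\Pi(u_1,\dots,u_s,u)]-[\Pi(u_1,\dots,u_s)].
\end{equation}

\emph{The columns in $V_4$.} Adjoin $z$ by means of the four forms
\[
\omega_1(z),\qquad \omega_2(z,y),\qquad \xi_{\{i\}^c}(z,y,x),\qquad \xi_{\{l\}^c}(z,y,x).
\]
Their determinant is $\pm\alpha(y)\,b\,f_{\{i,l\}^c}$. To see this, evaluate them on $y$, $x$ and two vectors in the kernel of the $2$-form $\xi_{\{i,l\}^c}$, which divides the last two forms. The new divisor is
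\[
D-[\alpha(y)\,b\,f_{\{i,l\}^c}]+[\xi_{\{l\}^c}(z,y,x)]+[\Pi(x,y,z)].
\]
Adjoin the other $m-3$ columns in $V_4$ by \eqref{eq:step}. Let $c'',c',c$ be the last three columns in $V_4$.

\emph{The columns in $V_3$.} The vectors $u_1=c''-(c''_{45}/c_{45})c$ and $u_2=c_{45}c'-c'_{45}c$ lie in $V_3$, and
\[
\Pi(c'',c',c)=\pm\alpha(c)\,\Pi(u_1,u_2).
\]
Adjoin the $m$ columns in $V_3$ by \eqref{eq:step}, starting from the sequence $u_1,u_2$. The first two determinants that appear are, up to sign, determinants of four columns in $V_4$. Namely, $\det(u,u_2,u_1)=\pm\det(u,c,c',c'')$ and $\det(u',u,u_2)=\pm\det(u',u,c,c')$. Let $e',e$ be the last two columns in $V_3$.

\emph{The columns in $V_2$ and $V_1$.} The vector $u_0=e_{35}e'-e'_{35}e$ lies in $V_2$, and $\Pi(e',e)=\pm\beta(e)\,\Pi(u_0)$. Adjoin the $m$ columns in $V_2$, starting from $u_0$. The first determinant is one of three columns in $V_3$. Let $g$ be the last column in $V_2$. Finally, adjoin the columns in $V_1$.

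The terms $[\Pi]$ telescope. We obtain a logarithmic divisor $D'$ of the stated form, where
\[
E=[\alpha(c)]+[\beta(e)]+[\gamma(g)]+[\xi_{\{l\}^c}(z,y,x)]+E_{\det}.
\]
Here $E_{\det}$ consists of $m-1$ determinants of $j$ columns in $V_j$ for each $j=2,3,4$, and of $m$ such determinants for $j=1$.

It remains to estimate $A_{D'}(I)$. Put $\nu(J)=\max(|I\cap J|-1,0)$, and let $\kappa_j$ be the codimension of $F_I\cap V_j$ in $V_j$. Then
\[
\kappa_4=|I|-1,\qquad\kappa_3=\kappa_4-\nu(45),\qquad\kappa_2=\kappa_4-\nu(345).
\]
A determinant of $j$ columns in $V_j$ has order at least $\kappa_j$ along $W_I$. We also have
\begin{align*}
v_I(\alpha(c))&=v_I(\alpha(y)), & v_I(\gamma(g))&=\nu(\{i\}^c)-\nu(345),\\
v_I(\beta(e))&\geq v_I(b)-\nu(45), & v_I(\xi_{\{l\}^c}(z,y,x))&\geq\nu(\{l\}^c).
\end{align*}
Only the last choice of $\beta$ needs comment. Since $e_4=e_5$, the polynomial $x_{14}x_{15}e_{25}-x_{24}x_{25}e_{15}$ has order at least $1,1,0,2,1,3$ when $I\cap1245$ is $12,14,45,124,145,1245$, respectively. Up to symmetry, this covers all the cases with $v_I(b)>0$.

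The codimension of $W_I$ exceeds that of $F_I^2\subset V^2$ by $m(\kappa_1+\cdots+\kappa_4)-2\kappa_4$. Therefore
\begin{align*}
A_{D'}(I)-A_D(I)&\leq\kappa_3+\kappa_2-\kappa_4+\nu(45)+\nu(345)-\nu(\{i\}^c)-\nu(\{l\}^c)+\nu(\{i,l\}^c)\\
&=|I|-1-\nu(\{i\}^c)-\nu(\{l\}^c)+\nu(\{i,l\}^c).
\end{align*}
The last expression is $1$ for $I=\{i,l\}$ and $0$ otherwise.
\end{proof}

\begin{proposition}\label{prop:fano}
For $m\geq3$ and $\ba=(4m,3m,2m,m,m)$, the variety $T^\ba$ is log Fano.
\end{proposition}

\begin{proof}
This flag corresponds to the space $W$ above. Apply Proposition~\ref{prop:extend} to $D=D_0+\varepsilon[\varphi]$, and average over the three choices independently, as follows:
\begin{itemize}
\item each $\alpha$ has weight $\frac1{10}$;
\item the four forms $\beta$ have weights $\frac6{40},\frac6{40},\frac9{40},\frac{19}{40}$;
\item the pairs $14,25,15,24$ have weights $\frac{18}{40},\frac{18}{40},\frac2{40},\frac2{40}$.
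\end{itemize}
The average $\overline D$ is logarithmic. It is the sum of an effective divisor and
\[
D-\tfrac1{10}\sum[y_{ij}]-\tfrac1{40}\Big(6[f_{145}f_{245}]+9[f_{345}]+19[H]+18[f_{235}f_{134}]+2[f_{234}f_{135}]\Big).
\]
By \eqref{eq:D0}, for $\varepsilon=0$ this divisor is effective and contains every $[x_{ij}]$ and every $[f_J]$. So it stays effective for small $\varepsilon>0$.

For triples, \eqref{eq:A0} and Lemma~\ref{lem:phi} give $A_{\overline D}(I)<1$. The same holds for all other $I$ when $\varepsilon$ is small, because $\frac{21}{39}+\frac{18}{40}<1$ and $\frac{37}{39}+\frac2{40}<1$.

For small $\varepsilon'>0$, the pair $(\PP(W),(1-\varepsilon')\overline D)$ is thus klt, with antiample log canonical class. Every exceptional divisor of $T^\ba\to\PP(W)$ still has log discrepancy less than one. The crepant pullback $(T^\ba,\Delta)$ is then a klt pair with $\Delta$ effective and $-(K_{T^\ba}+\Delta)$ nef and big.
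\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proofmain}

\begin{proof}
(i). By Proposition~\ref{prop:fano}, the ring $R(W,\cH)$ is finitely generated with rational singularities, where $\cH$ consists of all $I\subset[5]$ with $2\leq|I|\leq4$. For $n\leq5$, the space $\CC^n/\CC(1,\dots,1)$ is identified with $V_{n-1}$, compatibly with the subspaces $F_I$ for $I\subseteq[n]$. So for large $m$, the Cox ring of any given $T^\ba_\bw$ with $n\leq5$ is one of the rings $R(W',\cH')$ of Lemma~\ref{lem:rees}.

(ii). Suppose that $[n]\setminus\{h\}$ is light. Then every center $W_I$ has $h\in I$. On each $V_j$, the distinct nonzero restrictions of the forms $\xi_{ih}$ are a coordinate system. In these coordinates all the centers are coordinate subspaces. Hence $T^\ba_\bw$ is toric, and in particular a Mori dream space.

Suppose instead that $[n]\setminus\{h\}$ is not light. Let $\cH'$ consist of this set, together with all $I\subsetneq[n]$ such that $h\in I$ and $|I|\geq3$. Then $R(V,\cH')$ is the Cox ring of $\Bl_e\overline M^{LM}_{0,n+1}$, the blow-up of the Losev--Manin space at the identity of its torus. If $T^\ba_\bw$ were a Mori dream space, this blow-up would be one by Lemma~\ref{lem:rees}. Then so would $\overline M_{0,n}$, by \cite[Theorem~1.1]{CT}. For $n\geq7$ this contradicts \cite[Theorem~1]{Bra}.

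(iii). For $n\leq5$ apply (i). For $n\geq6$, the variety $T^\one=\overline M_{0,n+1}$ is not a Mori dream space \cite{Bra}, so neither is $T^\ba$, by Lemma~\ref{lem:rees}.
\end{proof}

\section{Six weighted points and the Hilbert square of a K3 surface}\label{sec:six}

This section proves Theorem~\ref{thm:six}. Subsection~\ref{ss:two} treats $k\geq2$ by elementary means. In Subsection~\ref{ss:lattice} we compute the Beauville--Bogomolov form on Braun's triple cover. We apply it to $k=0$ in Subsection~\ref{ss:zero}, and to $k=1$ in Subsection~\ref{ss:one}.

Relabel the point $h$ as $0$ and the other five points as $1,\dots,5$. Let $M=\overline M_{0,7}$, with markings $\{0,\infty,1,\dots,5\}$; complements are now taken in this set. The boundary of $M$ consists of $21$ divisors indexed by pairs, whose sum we denote by $B$, and $35$ divisors $D_J$ indexed by triples. We have $3K_M+B\sim0$; see \cite[Section~2]{Bra}.

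Put $X=T^\one_\bw$. The reduction morphism $M\to X$ contracts exactly the boundary divisors of the light sets $I\subseteq[5]$ with $|I|\geq3$. For a light quadruple $L$, this divisor is $D_{L^c}$. The image $\Delta_0$ of $\frac13B$ gives a klt pair with $K_X+\Delta_0\sim_\QQ0$.

\subsection{At least two light quadruples}\label{ss:two}
For any set $L$ of four markings, consider
\[
\Psi_L=\prod_{i\in L,\ j\notin L}x_{ij}\ \Big/\ \Big(\prod_{\{i,j\}\subset L}x_{ij}\prod_{\{i,j\}\subset L^c}x_{ij}^2\Big),
\]
where the $x_i$ are the coordinates of the seven points in any affine chart. It has degree zero in each point, so it is a unit on $M_{0,7}$. Its order along $D_J$ is the sum of the exponents of the pairs contained in $J$. Hence, away from $B$,
\begin{equation}\label{eq:Psi}
\operatorname{div}\Psi_L=\sum_{|J\cap L|=2}D_J-3\sum_{J\subset L}D_J-6D_{L^c}.
\end{equation}

\begin{proposition}\label{prop:two}
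If $k\geq2$, then $X$ is log Fano.
\end{proposition}

\begin{proof}
Call a boundary divisor \emph{absorbed} if it is contracted, or if its image occurs in an effective $\QQ$-divisor that is $\QQ$-linearly equivalent to $-K_X$. The components of $B$ are absorbed. Suppose that $D_{L^c}$ and the four $D_J$ with $J\subset L$ are absorbed. Adding a small multiple of $\operatorname{div}\Psi_L$ then shows that every $D_J$ with $|J\cap L|=2$ is absorbed.

We may assume that $1234$ and $1235$ are light. These two choices of $L$ absorb all triples except possibly $10\infty$, $20\infty$, $30\infty$, $450$ and $45\infty$. We may therefore use $L=1240$, which absorbs $10\infty$ and $450$. The other three follow by symmetry.

The boundary of $M$ supports an ample divisor, so $-K_X$ is big. Thus $\Delta_0$ is big, and $X$ is log Fano.
\end{proof}

\subsection{The boundary as a configuration of roots}\label{ss:lattice}
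Let $S$ be Vinberg's K3 surface of Picard rank $20$ and discriminant $3$, and let $Y=S^{[2]}$. Put $U=M\setminus B$, and let $U'\to U$ be the restriction of the cyclic triple cover of $M$ branched along $B$. Building on work of Mukai, Braun proves that $U'$ and $Y$ are isomorphic in codimension one \cite[Theorems~3.1 and~4.1, Lemma~5.1]{Bra}.

The Beauville--Bogomolov form $q$ makes $\Pic Y$ an even lattice of signature $(1,20)$ and discriminant $6$. A \emph{root} is a class of square $-2$. We use the following facts from \cite{Bouc,Mar1,Mar2}.
\begin{itemize}
\item Distinct prime divisors pair nonnegatively, and an effective class of positive square is big.
\item A prime divisor of negative square is a positive multiple of a root.
\item The cone $\overline\Mov(Y)$ is dual to $\overline\Eff(Y)$. Its interior is a chamber, that is, a connected component of the positive cone minus the hyperplanes orthogonal to roots.
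\end{itemize}

The pullback $\Pic(U)_\QQ\to\Pic(Y)_\QQ$ is injective, and its source has rank at least $42-21=21$. So it is an isomorphism, and it identifies the effective cones. In particular, the deck group acts trivially on $\Pic Y$, and the pullbacks $\widetilde D_J$ of the $D_J$ span $\Pic(Y)_\QQ$. Permutations of the markings lift to birational automorphisms of $Y$, so they act on $\Pic Y$ by isometries.

\begin{lemma}\label{lem:gram}
Each $\widetilde D_J$ is a prime divisor whose class is a positive multiple of a root $e_J$. For $J\neq J'$, we have $q(e_J,e_{J'})=1$ if $J\cap J'=\emptyset$, and $q(e_J,e_{J'})=0$ otherwise.
\end{lemma}

\begin{proof}
By symmetry, $q(\widetilde D_J,\widetilde D_{J'})=q_r$ depends only on $r=|J\cap J'|$. We have $q_0,q_1,q_2\geq0$. Pairing \eqref{eq:Psi} with $\widetilde D_{L^c}$ gives
\begin{equation}\label{eq:rel}
3q_1=2q_0+q_3.
\end{equation}

Take a general point of $D_J$, and move the node along the component that carries four markings. This gives a smooth rational curve of degree $-2$ on $D_J$. The only other boundary divisors it meets are the $D_{J'}$ with $J'\cap J=\emptyset$. Such curves lie in $U$, lift to $U'$, and sweep out every component of $\widetilde D_J$. It follows that $\sum_{J\ni0}\widetilde D_J$ is rigid. It is therefore not big, and so
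\begin{equation}\label{eq:neg}
q_3+8q_2+6q_1\leq0.
\end{equation}

If $q_3\geq0$, then \eqref{eq:rel} and \eqref{eq:neg} force every $q_r$ to vanish, which is absurd. So $q_3<0$. The components of $\widetilde D_J$ all have the same class, so there is only one. Thus $\widetilde D_J$ is a multiple of a root $e_J$, by a factor independent of $J$. After rescaling, the $q_r$ are integers and $q_3=-2$. Now \eqref{eq:neg} gives $q_1=q_2=0$, and \eqref{eq:rel} gives $q_0=1$.
\end{proof}

\subsection{No light quadruple}\label{ss:zero}
The argument below is the lattice version of translation by a section of infinite order, familiar from the theory of K3 surfaces. By Lemma~\ref{lem:gram}, the class
\[
\eta=4e_{012}+2e_{345}+3(e_{\infty34}+e_{\infty35})+2(e_{125}+e_{124})+e_{034}+e_{035}
\]
is the null vector of a diagram of type $\widetilde E_7$. It is effective and orthogonal to its components, so it is a nonzero isotropic class in $\overline\Mov(Y)$.

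The permutation $(14)(25)$ carries this diagram to a second $\widetilde E_7$, orthogonal to the first. The four roots
\begin{equation}\label{eq:four}
e_{134},\qquad e_{135},\qquad e_{234},\qquad e_{235}
\end{equation}
are orthogonal to each other and to both diagrams. Every $e_J$ with $J\subset[5]$ occurs in one of the two diagrams or in \eqref{eq:four}. So these ten roots are orthogonal to $\eta$.

\begin{lemma}\label{lem:rank}
The roots orthogonal to $\eta$ do not span $\eta^\perp\subset\Pic(Y)_\QQ$.
\end{lemma}

\begin{proof}
Their images form a simply laced root system $R$ in the negative definite space $\eta^\perp/\QQ\eta$, which has dimension $19$. It contains two orthogonal copies of $E_7$. Suppose that $R$ has rank $19$. Then its discriminant is $6$ times a rational square, so some component $R_0$ has discriminant divisible by $3$. Such a component has type $A_{3r-1}$ or $E_6$. It contains neither copy of $E_7$, so it is orthogonal to both.

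If $R_0$ contains exactly $s$ of the roots \eqref{eq:four}, then it is orthogonal to the others. Hence $\operatorname{rank}R_0+4-s\leq5$. Since $A_5$ does not contain four orthogonal roots, we get $R_0=A_2$ and $s=1$. The group generated by $(12)$ and $(45)$ fixes $\eta$ and permutes the roots \eqref{eq:four} transitively. So $R$ has four components of type $A_2$, and its rank is at least $14+8$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:zero}
If $k=0$, then $X$ is not a Mori dream space.
\end{proposition}

\begin{proof}
The morphism $M\to X$ contracts only divisors $D_J$ with $J\subset[5]$. Suppose that $X$ is a Mori dream space. Then $\Eff(X)$ is polyhedral. Hence so is the sum of $\Eff(Y)$ and the linear span of the ten roots $e_J$ with $J\subset[5]$. Its dual cone
\[
\mathcal F=\{u\in\overline\Mov(Y): q(u,e_J)=0\text{ for all }J\subset[5]\}
\]
is then polyhedral too.

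By Lemma~\ref{lem:rank}, there is an integral class $\rho\in\eta^\perp\setminus\QQ\eta$ orthogonal to all the roots in $\eta^\perp$. The Eichler transvection
\[
\tau(u)=u+q(u,\eta)\rho-q(u,\rho)\eta-\tfrac12q(\rho,\rho)\,q(u,\eta)\eta
\]
is a unipotent isometry of $\Pic Y$. It fixes $\eta$ and every root orthogonal to $\eta$.

Both $\overline\Mov(Y)$ and its image under $\tau$ are closed chambers containing $\eta$. A root separating them would be orthogonal to $\eta$. It would then be fixed by $\tau$, and so have the same sign on both. Thus $\tau$ preserves $\overline\Mov(Y)$, and therefore $\mathcal F$. Some power $\tau^r$ with $r>0$ preserves each extremal ray of $\mathcal F$. Being unipotent, it fixes $\mathcal F$ pointwise.

Let $u_0$ be ample, and put $u=u_0+\frac12\sum_{J\subset[5]}q(u_0,e_J)e_J$. The ten roots are mutually orthogonal, so $u$ is orthogonal to each of them. It pairs positively with every other prime divisor, so $u\in\mathcal F$. However, $q(u,\eta)=q(u_0,\eta)>0$, and $\tau^r(u)\equiv u+r\,q(u,\eta)\rho$ modulo $\eta$. This is a contradiction.
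\end{proof}

\subsection{Exactly one light quadruple}\label{ss:one}
We need the following results on projective $\QQ$-factorial klt pairs $(X,\Gamma)$ with $K_X+\Gamma$ pseudoeffective.
\begin{itemize}
\item[(a)] A good minimal model exists if $\Gamma$ is big \cite{BCHM}. It also exists if $\dim X=4$, $\Gamma$ is rational and $\kappa(K_X+\Gamma)\geq1$; see \cite{Lai} and \cite[Theorem~2.5]{LP}.
\item[(b)] Let $\Gamma$ be rational. A good minimal model exists if $K_X+\Gamma$ has numerical dimension zero on the general fiber of a fibration whose base has dimension at most three \cite{GL}.
\item[(c)] A minimal model exists if $\dim X=4$. In a rational polytope of klt boundaries, those with $K_X+\Gamma$ nef form a rational polytope \cite{Bir}.
\item[(d)] Suppose that all the pseudoeffective members of a rational polytope of klt boundaries have good minimal models. Then they form a finite union of rational polytopes, on each of which one birational contraction is a weak log canonical model for all members \cite{Kaw}.
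\end{itemize}

\begin{proposition}\label{prop:one}
If $k=1$, then $X$ is a Mori dream space and $-K_X$ is not big.
\end{proposition}

\begin{proof}
Let $L$ be the light quadruple. By \eqref{eq:Psi}, for small $\varepsilon>0$ the divisor $\Delta=\Delta_0+\varepsilon\operatorname{div}\Psi_L$ is a klt boundary on $X$ with $K_X+\Delta\sim_\QQ0$. Its components $C_1,\dots,C_p$ are the images of all the uncontracted boundary divisors, except for the twelve $D_J$ with $|J\cap L|=1$. Let $C_0$ be the image of one of these twelve.

By Lemma~\ref{lem:gram}, the roots $e_J$ with $|J\cap L|\neq1$ form a diagram $\widetilde D_4+3\widetilde A_5$, of rank $19$. So they span $\psi^\perp$, where
\[
\psi=2e_{L^c}+\sum_{J\subset L}e_J\in\overline\Mov(Y)
\]
is the null vector of $\widetilde D_4$. Pairing with $\psi$ vanishes on the divisors contracted by $M\to X$. It thus defines a linear form $\lambda$ on $\Pic(X)_{\mathbb R}$, which is nonnegative on effective divisors. Its kernel is spanned by $C_1,\dots,C_p$, and $\lambda(C_0)>0$. Since $\lambda(-K_X)=0$, the class $-K_X$ is not big.

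For small rational $\varepsilon'>0$, consider the polytope of klt boundaries
\[
\Gamma=\Delta+tC_0+\sum_{i=1}^ps_iC_i,\qquad 0\leq t\leq\varepsilon',\quad|s_i|\leq\varepsilon'.
\]
The classes $K_X+\Gamma$ fill a neighborhood of the origin in the half-space $\{\lambda\geq0\}$. We claim that $(X,\Gamma)$ has a good minimal model whenever $K_X+\Gamma$ is pseudoeffective.

If $t>0$, the components of $\Gamma$ span $\Pic(X)_{\mathbb R}$. Then $\Gamma$ is big and (a) applies. Suppose that $t=0$. By (c), $\Gamma$ is a convex combination of rational boundaries with $t=0$ that share a minimal model with it. So we may assume that $\Gamma$ is rational.

The function $\Psi_L$ shows that $\kappa(\Delta)\geq1$. By (a), a small increase $(X,(1+\varepsilon'')\Delta)$ of our pair has a good minimal model $X'$. Its Iitaka fibration $X'\to Z$ has $\dim Z\leq3$, because $\Delta$ is not big. Take a log resolution $\mu:\widetilde X\to X$ that also maps to $X'$, and write
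\[
K_{\widetilde X}+\widetilde\Gamma=\mu^*(K_X+\Gamma)+E,
\]
with $(\widetilde X,\widetilde\Gamma)$ klt and $E\geq0$ exceptional over $X$. Let $\Phi$ be a general fiber of $\widetilde X\to Z$.

The restrictions of $\mu^*\Delta$ and $E$ to $\Phi$ are exceptional over the corresponding fiber of $X'$. Moreover, $K_X+\Gamma\sim_\QQ\sum s_iC_i$, which is bounded above by a multiple of $\Delta$. So $(K_{\widetilde X}+\widetilde\Gamma)|_\Phi$ is pseudoeffective and bounded above by an exceptional divisor. It has numerical dimension zero, and the claim follows from (b).

By (d), $\overline\Eff(X)$ is now a finite union of rational polyhedral cones. On each of them, one birational contraction preserves sections and makes all the divisors semiample. The section ring of each cone is finitely generated by \cite[Lemma~2.8]{HK}. Hence so is $\Cox(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:six}}

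\begin{proof}
For $\ba=\one$, parts (i), (ii) and (iii) are Propositions~\ref{prop:zero}, \ref{prop:one} and \ref{prop:two}, respectively. The negative statements in (i) and (ii) extend to every $\ba$ by Lemma~\ref{lem:rees}.
\end{proof}

\begin{thebibliography}{GOSST}

\bibitem[AM]{AM} C.~Araujo and A.~Massarenti, \emph{Explicit log Fano structures on blow-ups of projective spaces}, Proc. London Math. Soc. 113 (2016).

\bibitem[Bir]{Bir} C.~Birkar, \emph{On existence of log minimal models}, Compos. Math. 146 (2010); part II, J. Reine Angew. Math. 658 (2011).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bouc]{Bouc} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem[Bout]{Bout} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).

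\bibitem[Bra]{Bra} L.~Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, \emph{$\overline M_{0,n}$ is not a Mori dream space}, Duke Math. J. 164 (2015).

\bibitem[CGK]{CGK} L.~Chen, A.~Gibney and D.~Krashen, \emph{Pointed trees of projective spaces}, J. Algebraic Geom. 18 (2009).

\bibitem[EKW]{EKW} E.~J.~Elizondo, K.~Kurano and K.~Watanabe, \emph{The total coordinate ring of a normal projective variety}, J. Algebra 276 (2004).

\bibitem[GGG]{GGG} P.~Gallardo, J.~Gonz\'alez Anaya and J.~L.~Gonz\'alez, \emph{Polymatroids and moduli of points in flags}, arXiv preprint, November 2024.

\bibitem[GGGR]{GGGR} P.~Gallardo, J.~Gonz\'alez Anaya, J.~L.~Gonz\'alez and E.~Routis, \emph{Higher-dimensional Losev-Manin spaces and their geometry}, arXiv:2308.07911.

\bibitem[GL]{GL} Y.~Gongyo and B.~Lehmann, \emph{Reduction maps and minimal model theory}, Compos. Math. 149 (2013).

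\bibitem[GOSST]{GOSST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015).

\bibitem[Hai]{Hai} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Has]{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).

\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Remarks on the cone of divisors}, arXiv:0909.3621.

\bibitem[Knu]{Knu} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[Lai]{Lai} C.-J.~Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. 350 (2011).

\bibitem[LP]{LP} V.~Lazi\'c and T.~Peternell, \emph{Abundance for varieties with many differential forms}, arXiv:1601.01602.

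\bibitem[Mar1]{Mar1} E.~Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy-reflections}, arXiv:0912.4981.

\bibitem[Mar2]{Mar2} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, arXiv:1101.4606.

\bibitem[Mul]{Mul} S.~Mullane, \emph{Isoresidual fibrations and the birational geometry of moduli of pointed stable curves}, arXiv:2510.25044.

\end{thebibliography}

\end{document}
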